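# On invariant vector fields for actions of real reductive groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

When a Lie group $H$ acts on a manifold $M$, each invariant vector field $X$ acts on $C^\infty(M)^H$ by a derivation $D_X$. We call such derivations *liftable*, and we ask how to recognize them. Consider for instance the real group $H=\mathbb C^*$ acting on $\mathbb C^2$ by $t(x,y)=(tx,t^{-1}y)$. The smooth invariants are the smooth functions of $w=xy\in\mathbb C$. The real derivation with $Dw=\bar w$ is tangent to both strata $\{0\}$ and $\mathbb C^*$ of the quotient. Yet it is not liftable, since $yX_1+xX_2=\bar x\bar y$ has no smooth solution.

For compact groups this cannot happen: G. Schwarz proved that tangency to the strata characterizes the liftable derivations ([Sch1], Theorem 0.2), and deduced that isotopies of the orbit space lift. His work has been extended to proper actions [Ka] and, in part, to proper groupoids [MHV]. He also suggested looking for analogues for real reductive groups ([Sch1], Remark 6.16), whose actions are usually not proper. Following a formulation of M. Raïs, A. Bouaziz and N. Kamoun [BK] treated the tangent space of a reductive symmetric space. There a derivation lifts if and only if it preserves the ideal generated by a discriminant $\Phi$. We know of no more general result for non-proper smooth actions.

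The purpose of this article is to prove such a theorem for **every real reductive group and every representation preserving a nondegenerate quadratic form**, of any signature. More generally, it holds on any closed invariant submanifold of a representation that carries an invariant pseudo-Riemannian metric. This covers, for example, sums of isotropy representations, a reductive group $G$ under conjugation, and the symmetric space $G/G^\sigma$ itself under a reductive subgroup of $G$. Without a metric the statement is false. We prove, however, that **for every representation, a derivation lifts as soon as it lifts formally at each closed orbit**.

The proof in [BK] uses Cartan subspaces and the freeness of the algebra of invariants, and neither is available here. Our main tool is instead a substitute for integration over the group: a continuous projection of the smooth functions onto the invariant ones, linear over the invariants. With it, the problem reduces to Malgrange's division theorem and Schwarz's algebraic lifting theorem, both of which we quote.

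Induction over slices is a classical method for smooth invariants; for reductive groups see Luna [Lu2]. The way we correct local projections by finitely supported measures is in the spirit of Seeley's extension operator [See]. The passage from smooth to formal derivations is adapted from [BK].

At the end of the article we recover the theorem of [BK]. We also show that one of its features, the generation of liftable derivations by polynomial vector fields, fails in general.

## 2. Statement of the main result

A *real reductive group* is an open subgroup $H$ of the group of real points of a reductive linear algebraic group over $\mathbb R$, connected or not. Its Zariski closure is denoted $H_{\mathbb C}$. An *$H$-module* is a finite-dimensional real representation whose complexification extends to a rational representation of $H_{\mathbb C}$. Functions are real valued; the complex statements follow by separating real and imaginary parts. Derivations are not assumed continuous.

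Throughout, $M$ is a closed $H$-stable submanifold of an $H$-module $V$, and $\mathcal U$ is a *completely invariant* open subset of $M$. This means that $\mathcal U$ contains the closure of the orbit of each of its points. For an $H$-module $E$, the elements of $C^\infty(\mathcal U,E)^H$ are called *covariants*. The space of smooth vector fields is denoted $\mathfrak X(\mathcal U)$.

A point $a$ is *semisimple* if its orbit is closed. Its stabilizer $H^a$ is then real reductive, and acts on the *slice module* $N_a=T_aM/\mathfrak h\cdot a$. Put
$$A_a=\mathbb R[N_a]^{H^a},\qquad \widehat A_a=\mathbb R[[N_a]]^{H^a}.$$
For $f\in C^\infty(\mathcal U)^H$, let $\hat f_a\in\widehat A_a$ be the Taylor series of the restriction of $f$ to a slice at $a$ (Section 4).

Let $W$ be a module for a complex reductive group $G$. The quotient $W/\!/G$ is stratified by the conjugacy class of the stabilizer $G'$ of the closed orbit, and the closure of a stratum is the image of $W^{G'}$. We call $W^{G'}$ a *wall* if this stratum has codimension one.

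Apply this to $(H^a)_{\mathbb C}$ acting on $N_{a,\mathbb C}$. Let $I_a\subset A_a$ and $\widehat I_a\subset\widehat A_a$ be the ideals of elements vanishing on all walls. The *discriminant ideal* is
$$\mathcal I(\mathcal U)=\{f\in C^\infty(\mathcal U)^H:\ \hat f_a\in\widehat I_a\text{ for every semisimple }a\in\mathcal U\}.$$

**Theorem 2.1.** *For every $X\in\mathfrak X(\mathcal U)^H$, the derivation $D_X$ preserves $\mathcal I(\mathcal U)$. Conversely, suppose that $\mathcal U$ carries an invariant pseudo-Riemannian metric. Then every derivation of $C^\infty(\mathcal U)^H$ preserving $\mathcal I(\mathcal U)$ equals $D_X$ for some $X\in\mathfrak X(\mathcal U)^H$.*

The next two theorems need no metric. A function is *flat* at a point if its Taylor series there is zero. A derivation $D$ *lifts formally at $a$* if there is a smooth vector field $Y$ near $a$, invariant or not, such that $Df-Yf$ is flat at $a$ for all $f\in C^\infty(\mathcal U)^H$.

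**Theorem 2.2.** *A derivation of $C^\infty(\mathcal U)^H$ is liftable if and only if it lifts formally at every semisimple point of $\mathcal U$.*

**Theorem 2.3.** *There are continuous linear maps $R:C^\infty(\mathcal U,E)\to C^\infty(\mathcal U,E)^H$, one for each $H$-module $E$, such that $R1=1$ and*
$$R(\phi f)=\phi\,Rf\qquad\text{for all }\phi\in C^\infty(\mathcal U,\operatorname{Hom}(E,F))^H,\ f\in C^\infty(\mathcal U,E).$$

We call such a family an *averaging operator*. Taking $E=\mathbb R$ and $f=1$ shows that it fixes every covariant.

Under one more condition, Theorem 2.1 can be stated with polynomials.

**Corollary 2.4.** *Let $M=V$ have an invariant nondegenerate quadratic form. Let $I\subset A=\mathbb R[V]^H$ be the ideal of the walls of $V_{\mathbb C}$. Assume:*

(C) *for every semisimple $a\in\mathcal U$, the groups $(H^a)_{\mathbb C}\subset(H_{\mathbb C})^a$ have the same invariant polynomials on $N_{a,\mathbb C}$.*

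*Then $\mathcal I(\mathcal U)=I\,C^\infty(\mathcal U)^H$. Let $Z_1,\dots,Z_q$ be invariant polynomial vector fields inducing generators of the $A$-module of derivations of $A$ that preserve $I$. Then the liftable derivations are exactly the $\sum\varphi_jD_{Z_j}$ with $\varphi_j\in C^\infty(\mathcal U)^H$.*

We also obtain an isotopy lifting theorem. Write $\mathcal U/\!/H$ for the space of closed orbits.

**Corollary 2.5.** *Suppose that $\mathcal U$ carries an invariant pseudo-Riemannian metric. Let $F(z,t)=(F_t(z),t)$ be a homeomorphism of $(\mathcal U/\!/H)\times\mathbb R$ with $F_0=\mathrm{id}$. Assume that $F^*$ is an automorphism of $C^\infty(\mathcal U\times\mathbb R)^H$ mapping $\mathcal I(\mathcal U\times\mathbb R)$ onto itself. Then $(F_t)$ is induced by a smooth equivariant isotopy of $\mathcal U$ starting at the identity.*

Theorems 2.3 and 2.2 are proved in Sections 5 and 6. The two parts of Theorem 2.1 are proved in Sections 7 and 8, and the corollaries at the end of Section 8.

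## 3. Taylor expansions and growth of covariants

We use Malgrange's division theorem in its form for modules ([Ma], Chapter VI; [To], Chapter VI).

**Theorem 3.1.** *Let $B$ be a $p\times q$ matrix of polynomials on $V$, let $U\subset V$ be open, and let $f\in C^\infty(U)^p$. If $Bg=f$ has a formal power series solution at every point of $U$, it has a solution $g\in C^\infty(U)^q$.*

For a polynomial map $p:V\to E$, let $p^\natural$ be its invariant component, given by complete reducibility. The projection $p\mapsto p^\natural$ preserves degrees and commutes with multiplication by polynomial covariants.

We recall the structure of the real quotient ([RS]; [HS], Theorem 1.1). For a suitable Euclidean norm on $V$, the vectors of minimal length in their orbit form a closed cone $\mathcal M$, which meets exactly the closed orbits. Every orbit closure contains a unique closed orbit. The quotient $V/\!/H$ is homeomorphic to $\mathcal M/K$, with $K$ a maximal compact subgroup. It is therefore locally compact, Hausdorff and second countable, and closed invariant sets have closed images.

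Consequently the completely invariant open sets are the preimages of the open sets of the quotient. Every invariant neighbourhood of a semisimple point contains a completely invariant one. Finally, $Ha$ is closed if and only if $H_{\mathbb C}a$ is closed [Bi].

Let $P_1,\dots,P_n$ be homogeneous generators of $\mathbb R[V]^H$, of degrees $d_i>0$, and let $d$ be a common multiple of the $d_i$. Put
$$\rho=\sum_iP_i^{2d/d_i},\qquad \mathcal N=\{\rho=0\},$$
with $\rho=0$ if $n=0$. Invariant polynomials separate closed complex orbits, so $\rho>0$ on $\mathcal M\setminus\{0\}$. By homogeneity there is $c_0>0$ with
$$\rho(x)\ge c_0|x|^{2d}\qquad(x\in\mathcal M).\tag{1}$$
Hence every invariant neighbourhood of $0$ contains a set $\{\rho<\varepsilon\}$. Also, there is $r_0$ such that every orbit in $\{\rho\le1\}$ meets the open ball of radius $r_0$.

Write $\|f\|_{m,r}=\sup\{|d^jf(x)|:j\le m,\ |x|\le r\}$. Fix a faithful Euclidean $H$-module having $V$ as an orthogonal summand, and let $\|h\|$ be the larger of the operator norms of $h$ and $h^{-1}$ on it. On any $H$-module, the norms of $h^{\pm1}$ are bounded by $C\|h\|^c$ for some constants $C,c$.

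**Lemma 3.2.** *For every $H$-module $E$ and every $m$, there are constants $C,\nu$ such that the following hold for all $f\in C^\infty(V,E)^H$ and $j\le m$.*

(i) *If $\rho(x)\le1$, then $|d^jf(x)|\le C(1+|x|)^\nu\|f\|_{m,r_0}$.*

(ii) *If $f=O(|x|^s)$ at $0$ for an integer $s>m+\nu$, then $d^jf=0$ on $\mathcal N$.*

*In particular, a covariant which is flat at $0$ is flat at every point of $\mathcal N$.*

*Proof.* Let $\lambda(t)$ be the infimum of the numbers $u$ with the following property: whenever $\rho(x)\le1$ and $|x|\le t$, there is $h\in H$ with $\|h\|\le u$ and $|hx|<r_0$. It is finite by compactness. The function $\lambda$ is nondecreasing, and it is semialgebraic because $H$ is. So it has polynomial growth.

Thus for $\rho(x)\le1$ we can choose $h$ with $|hx|<r_0$ and $\|h\|$ bounded by a fixed polynomial in $|x|$. Differentiating $f=h^{-1}\circ f\circ h$ at $x$ gives (i).

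For (ii), put $f_t(y)=f(ty)$ with $0<t\le1$. Then $\|f_t\|_{m,r_0}=O(t^s)$. For $x\in\mathcal N$ we have $\rho(x/t)=0$, so (i) gives
$$|d^jf(x)|=t^{-j}|d^jf_t(x/t)|=O(t^{s-m-\nu}).$$
Let $t\to0$. ∎

## 4. Descent to slices

Let $a\in\mathcal U$ be semisimple. Put $L=H^a$ and $N=N_a$, and let $\rho$ now be the polynomial attached to the $L$-module $N$. Fix an $L$-stable decomposition $\mathfrak h=\mathfrak l\oplus\mathfrak m$.

**Proposition 4.1.** *Every invariant neighbourhood of $a$ contains a completely invariant open set $\Omega$ with an equivariant diffeomorphism $H\times_LS\to\Omega$, $[e,0]\mapsto a$, where $S=\{\rho<\varepsilon\}\subset N$ and $H\cdot\{\rho\le\varepsilon/2\}$ is closed in $M$.*

*Proof.* By the slice theorem ([HSS], Theorem 3.1), $a$ has an invariant open neighbourhood $\Omega_0\simeq H\times_LS_0$, where $S_0$ is an $L$-stable open neighbourhood of $0$ in $N$. Extend $\rho$ to an invariant function on $\Omega_0$. Choose a completely invariant open neighbourhood $\Omega_1$ of $a$ whose closure lies in $\Omega_0$ and in the given neighbourhood. By (1), $S\subset S_0\cap\Omega_1$ for small $\varepsilon$. Then
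$$H\cdot S=\{x\in\Omega_1:\rho(x)<\varepsilon\},\qquad H\cdot\{\rho\le\varepsilon/2\}=\{x\in\overline{\Omega_1}:\rho(x)\le\varepsilon/2\}.$$
The first set is open and completely invariant, and the second is closed. ∎

We call $\Omega$ a *tube* and $S$ its *slice*. Functions of $\rho$ give invariant cutoff functions, equal to $1$ near $a$ and supported in $H\cdot\{\rho\le\varepsilon/2\}$. So smooth invariants separate the points of $\mathcal U/\!/H$. Exhausting this quotient by compact sets and normalizing, we obtain a locally finite family of smooth invariants $\chi_i$ with $\sum\chi_i^2=1$, each supported in such a subset of a tube $\Omega_i$.

Restriction is a topological isomorphism $C^\infty(\Omega,E)^H\to C^\infty(S,E)^L$. A point of $S$ is semisimple for $L$ if and only if it is semisimple for $H$, and the two slice modules then agree. Along $S$ we have $TM=\mathfrak m\oplus TS$. If $Y^S$ is the second component of a vector field $Y$, then
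$$(Yf)|_S=Y^S(f|_S)\qquad\text{for invariant }f.\tag{2}$$
If $Y$ is invariant, so is $Y^S$. Every $L$-invariant vector field on $S$ extends to an $H$-invariant one on $\Omega$.

The map $(\xi,s)\mapsto\exp\xi\cdot s$ from $\mathfrak m\times S$ to $M$ is $L$-equivariant and is a local diffeomorphism along $\{0\}\times S$. So $\hat f_a=0$ exactly when $f$ is flat at $a$. It also follows that replacing $S$ by another $L$-equivariant transversal to the orbit changes $\hat f_a$ by an $L$-equivariant formal automorphism of $N$. Such an automorphism commutes with $L_{\mathbb C}$, and hence preserves each wall. Thus $\mathcal I(\mathcal U)$ does not depend on the choice of slices.

When $M=V$, we may therefore compute $\hat f_a$ on the affine transversal $a+N$, with $N$ an $L$-stable complement of $\mathfrak h\cdot a$. By Luna's theorem [Lu1], the induced map
$$N_{\mathbb C}/\!/(H_{\mathbb C})^a\longrightarrow V_{\mathbb C}/\!/H_{\mathbb C}\tag{3}$$
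is étale and compatible with the strata near the image of $0$. The group $L_{\mathbb C}$ has finite index in $(H_{\mathbb C})^a$. Hence $A_a$ is algebraic over the restrictions of the elements of $\mathbb R[V]^H$, and $\dim A_a=\dim\mathbb R[V]^H$.

**Lemma 4.2.** *A covariant on $\mathcal U$ which is flat at a semisimple point $a$ is flat at every $x$ with $a\in\overline{Hx}$.*

*Proof.* The orbit of $x$ meets the slice $S$ at a zero of $\rho$. Restrict the covariant to $S$, multiply it by a cutoff function, and apply Lemma 3.2 to $(L,N)$. ∎

**Lemma 4.3.** *A derivation $D$ of $C^\infty(\mathcal U)^H$ restricts uniquely to every completely invariant open subset. If it is liftable on each $\Omega_i$, it is liftable.*

*Proof.* Suppose that $f$ vanishes on a completely invariant open set containing $x$. Choose an invariant $\chi$ supported in that set with $\chi(x)=1$. Then $0=D(\chi f)(x)=Df(x)$. We may therefore define the restriction on a function $g$, near $x$, as $D(\chi g)$, where $\chi$ is a cutoff function equal to $1$ on a completely invariant neighbourhood of $x$. If $X_i$ lifts $D$ on $\Omega_i$, then $\sum\chi_i^2X_i$ lifts $D$. ∎

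## 5. Averaging and division

*Proof of Theorem 2.3.*

**Step 1: reduction to modules.** Suppose that every slice module of $\mathcal U$ has an averaging operator for its stabilizer. Let $S_i$ be the slice of $\Omega_i$ and $R_i$ the operator on the corresponding module. Set
$$Rf=\sum_i\chi_i\,\operatorname{ext}_i\big(R_i((\chi_if)|_{S_i})\big).$$
Here $(\chi_if)|_{S_i}$ is extended by zero to the slice module, and $\operatorname{ext}_i$ is restriction to $S_i$ followed by equivariant extension to $\Omega_i$.

This map is continuous, and $R1=\sum\chi_i^2=1$. On the support of $\chi_i|_{S_i}$, a covariant $\phi$ agrees with a covariant defined on the whole slice module. Hence $R(\phi f)=\phi Rf$.

It remains to treat $\mathcal U=V$. We argue by induction on the pair formed by $\dim H$ and the number of components of $H$. Write $V=V^H\oplus V'$. An averaging operator on $V'$ gives one on $V$, because $C^\infty(V,E)=C^\infty(V^H,C^\infty(V',E))$. So we may assume $V^H=0$.

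All stabilizers in the completely invariant open set $V^\circ=V\setminus\mathcal N$ are then proper subgroups. By induction and the construction above, there is an averaging operator $R^\circ$ on $V^\circ$. The set $V^\circ$ may be empty; in that case the terms containing $R^\circ$ below are zero. This also starts the induction.

**Step 2: approximate means on the group.** There are countably many irreducible $H$-modules $E_1,E_2,\dots$. On $\mathbb R\oplus E_1\oplus\dots\oplus E_n$, the projection onto the invariants commutes with all $H$-endomorphisms. By the density theorem it is the action of an element of the abstract group algebra of $H$.

Start with the identity element, and then list these elements, repeating each term sufficiently often. We obtain finite sums $\mu_k=\sum_hc_{k,h}\,h$, for $k\ge0$, such that:

* $\sum_hc_{k,h}=1$ and $\sum_h|c_{k,h}|\le k+1$;
* $\|h\|\le k+1$ whenever $c_{k,h}\ne0$;
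* on each $H$-module, $\mu_k$ is the projection onto the invariants for all large $k$.

They act on $C^\infty(V,E)$ through $(h\cdot f)(x)=hf(h^{-1}x)$, and they commute with multiplication by covariants.

**Step 3: definition of $R$.** Put $\tau_kf(x)=f(2^{-k}x)$ for $k\in\mathbb Z$. Let $\theta$ be a smooth function of $\rho$, equal to $1$ for $\rho\le1/4$ and to $0$ for $\rho\ge1/2$. Put $\theta_k=\tau_{-k}\theta$ and $\psi=\theta_0-\theta_1$. The support of $\psi$ lies in $\{0<\rho\le1\}$. Define
$$B_kf=\tau_{-k}\big(\psi\,R^\circ(\mu_k\tau_kf)\big),$$
extended by zero on $\mathcal N$. This is a continuous map $C^\infty(V,E)\to C^\infty(V,E)^H$. It satisfies $B_k1=\theta_k-\theta_{k+1}$ and $B_k(\phi f)=\phi B_kf$ for covariant $\phi$.

Let $p_sf$ be the part of degree $<s$ of the Taylor series of $f$ at $0$. Set
$$Rf=\begin{cases}(1-\theta)R^\circ f+\sum_{k\ge0}B_kf&\text{on }V^\circ,\\ (p_sf)^\natural\quad(s\text{ large})&\text{on }\mathcal N.\end{cases}$$
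The sum is locally finite on $V^\circ$. By Lemma 3.2(ii), the second expression does not depend on $s$ once $s$ is large.

Clearly $Rf$ is equivariant, $R1=1$, and $R(\phi f)=\phi Rf$ on $V^\circ$. The smooth covariant $(p_s(\phi f))^\natural-\phi\,(p_sf)^\natural$ is $O(|x|^s)$. It therefore vanishes on $\mathcal N$ for large $s$, and the identity holds on $\mathcal N$ too.

**Step 4: smoothness and continuity.** Fix $E$ and $m$, and take $\nu$ from Lemma 3.2. Since $u\mapsto\psi R^\circ u$ is continuous, there are $m',r'$ with
$$\|\psi R^\circ u\|_{m,r_0}\le C\|u\|_{m',r'}\qquad(u\in C^\infty(V,E)).$$
The covariant $\psi R^\circ u$ is supported in $\{\rho\le1\}$. So Lemma 3.2(i) gives, for every $r$, $k$ and $g$,
$$\|B_kg\|_{m,r}\le C_r\,2^{k(m+\nu)}\|\mu_k\tau_kg\|_{m',r'}.\tag{4}$$

Fix an integer $s>\max(m',m+\nu)$, and take $g=f-p_sf$. By Taylor's formula,
$$|d^jg(y)|\le C|y|^{s-j}\|f\|_{s,r'}\qquad(j\le m',\ |y|\le r').$$
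If $h$ occurs in $\mu_k$, the linear map $2^{-k}h^{-1}$ of $V$ has norm at most $(k+1)2^{-k}\le1$, and $h$ has norm at most $C(k+1)^c$ on $E$. The chain rule now gives
$$\|\mu_k\tau_kg\|_{m',r'}\le C(k+1)^{c+s+1}2^{-ks}\|f\|_{s,r'}.\tag{5}$$
The constants in (4) and (5) depend neither on $k$ nor on $f$.

Consider the smooth maps
$$F_k=(1-\theta)R^\circ f+\sum_{i<k}B_if+\theta_k\,(p_sf)^\natural.$$
Each depends continuously on $f$, and they converge pointwise to $Rf$ on all of $V$. There is $k_0$, depending only on $s$ and $E$, such that $\mu_k\tau_kp_sf=\tau_k(p_sf)^\natural$ for $k\ge k_0$. Since $R^\circ$ fixes covariants, for these $k$ we have $B_kp_sf=(\theta_k-\theta_{k+1})(p_sf)^\natural$. Hence
$$F_{k+1}-F_k=B_k(f-p_sf).$$
By (4), (5) and the inequality $s>m+\nu$,
$$\sum_{k\ge k_0}\|F_{k+1}-F_k\|_{m,r}\le C'_r\|f\|_{s,r'}.$$
Thus $Rf$ is of class $C^m$, and $\|Rf\|_{m,r}$ is bounded by a continuous seminorm of $f$. As $m$ and $r$ are arbitrary, the theorem follows. ∎

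**Proposition 5.1.** *Let $M=V$. Let $B:V\to\operatorname{Hom}(E,F)$ be a polynomial covariant and $f\in C^\infty(\mathcal U,F)^H$. Suppose that for every semisimple $a\in\mathcal U$ there is $g_a\in C^\infty(\mathcal U,E)^H$ with $f-Bg_a$ flat at $a$. Then $f=Bg$ for some $g\in C^\infty(\mathcal U,E)^H$.*

*Proof.* Let $x\in\mathcal U$, and let $a\in\overline{Hx}$ be semisimple. By Lemma 4.2, $f-Bg_a$ is flat at $x$. So Theorem 3.1 gives a smooth $u$ with $f=Bu$. Then $f=Rf=B\,Ru$. ∎

## 6. Derivations in the slices

Let $D$ be a derivation of $C^\infty(\mathcal U)^H$, and keep the notation of Section 4. The ring $\widehat A_a$ is the completion of the graded algebra $A_a$ at the origin. It is a noetherian local domain. Its derivations are continuous for the adic topology, so they are determined by their restrictions to $A_a$.

**Lemma 6.1.** *The map $f\mapsto\hat f_a$ is onto $\widehat A_a$. There is a unique derivation $D_a$ of $\widehat A_a$ with $\widehat{(Df)}_a=D_a\hat f_a$ for all $f$.*

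*Proof.* We follow [BK], Lemmas 6.1 and 6.2. An element of $\widehat A_a$ is a formal series in generators of $A_a$. Borel's lemma and a cutoff function give surjectivity.

It remains to show that $Df$ is flat at $a$ if $f$ is. By Lemma 4.3 we may work on $S$. There $f$ is flat at every zero of $\rho$, by Lemma 3.2. If $\rho=0$, then $f=0$ on $S$. Otherwise Theorem 3.1 gives $f=\rho^kg_k$ for each $k$, and $g_k$ is invariant because $\{\rho\ne0\}$ is dense. So $Df$ is divisible by $\rho^{k-1}$ for every $k\ge1$. ∎

For $p\in A_a$ homogeneous of degree $j$, let $\delta_kp$ be the component of degree $j+k$ of $D_ap$. Each $\delta_k$ is a derivation of $A_a$. We call the $\delta_k$ the *homogeneous components* of $D_a$.

**Lemma 6.2.** *The following are equivalent:*

(i) *$D$ lifts formally at $a$;*

(ii) *each $\delta_k$ is induced by a polynomial vector field on $N_a$;*

(iii) *there is $X\in\mathfrak X(\mathcal U)^H$ with $(D_X)_a=D_a$.*

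*Proof.* If $Y$ is a formal lift, then by (2) the homogeneous terms of the Taylor series of $Y^S$ induce the $\delta_k$. So (i) implies (ii).

Assume (ii). We may take the field $Y_k$ inducing $\delta_k$ to have coefficients homogeneous of degree $k+1$. Replacing it by $Y_k^\natural$, we may also take it invariant. The invariant polynomial vector fields form a finitely generated graded $A_a$-module. So the formal field $\sum Y_k$ is a finite combination of them with coefficients in $\widehat A_a$. Realize these coefficients by smooth invariants, extend the resulting field to a tube, and cut it off. This gives (iii).

Finally, (iii) implies (i) with $Y=X$. ∎

**Lemma 6.3.** *If $M=V$ and $D$ annihilates $\mathbb R[V]^H$, then $D=0$.*

*Proof.* Let $a$ be semisimple and $q\in A_a$. By (3), $Q(q)=0$ for some nonzero polynomial $Q$ whose coefficients are restrictions of elements of $\mathbb R[V]^H$. Take $Q$ of minimal degree. Then $Q'(q)\ne0$ and $Q'(q)D_aq=0$, so $D_aq=0$. Hence $D_a=0$. Each invariant function $Df$ thus vanishes on all closed orbits, and therefore everywhere. ∎

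*Proof of Theorem 2.2.* Necessity is clear. For sufficiency, Lemma 4.3 and (2) allow us to replace $(H,\mathcal U)$ by $(L,S)$. We may thus assume $M=V$.

Put $P=(P_1,\dots,P_n)$. Its differential $dP$ is a polynomial covariant with values in $\operatorname{Hom}(V,\mathbb R^n)$. For each semisimple $a$, Lemma 6.2 gives an invariant field $X_a$ such that $DP-dP\cdot X_a$ is flat at $a$. By Proposition 5.1, $DP=dP\cdot X$ for some $X\in\mathfrak X(\mathcal U)^H$. Lemma 6.3, applied to $D-D_X$, gives $D=D_X$. ∎

## 7. Proof of the first part of Theorem 2.1

Let $X\in\mathfrak X(\mathcal U)^H$ and let $a$ be semisimple. By (2), $(D_X)_a$ is induced by the Taylor series of $X^S$. The homogeneous terms of this series are equivariant for $L$, hence for $L_{\mathbb C}$. They therefore map the fixed space of any subgroup of $L_{\mathbb C}$ into itself. In particular they are tangent to every wall.

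So $(D_X)_a$ preserves $\widehat I_a$. Since this holds for every semisimple $a$, the derivation $D_X$ preserves $\mathcal I(\mathcal U)$. ∎

## 8. Proof of the second part of Theorem 2.1

A complex module is *orthogonal* if it has an invariant nondegenerate symmetric bilinear form. We use the following theorem of Schwarz.

**Theorem 8.1.** *Let $W$ be an orthogonal module for a complex reductive group $G$. Every derivation of $\mathbb C[W]^G$ preserving the ideal of the codimension one strata is induced by an invariant polynomial vector field.*

For derivations tangent to all strata, this is [Sch1], Theorems 3.7 and 6.7. That codimension one suffices is [Sch3], Proposition 2.2(1); see also [Sch1], Proposition 3.5. When $G$ and $W$ are defined over $\mathbb R$, conjugation permutes the walls, and taking real parts gives the same statement over $\mathbb R$.

From now on, $\mathcal U$ carries an invariant pseudo-Riemannian metric.

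**Lemma 8.2.** *For semisimple $a$, the $L_{\mathbb C}$-module $N_{a,\mathbb C}$ is orthogonal.*

*Proof.* The metric may degenerate on the orbit, so we argue with multiplicities. A module is orthogonal if and only if dual irreducibles occur with equal multiplicity and symplectic irreducibles occur with even multiplicity. Hence if $W_1$ and $W_1\oplus W_2$ are orthogonal, so is $W_2$.

The adjoint modules $\mathfrak h_{\mathbb C}$ and $\mathfrak l_{\mathbb C}$ are orthogonal, so $\mathfrak m_{\mathbb C}$ is. The module $(T_aM)_{\mathbb C}\simeq\mathfrak m_{\mathbb C}\oplus N_{a,\mathbb C}$ is orthogonal by hypothesis. ∎

**Lemma 8.3.** *For semisimple $a$, there is $f\in\mathcal I(\mathcal U)$ with $\hat f_a\ne0$.*

*Proof.* Let $q_1,\dots,q_\ell\in A_a$ be a transcendence basis. Clearing denominators in the $\partial/\partial q_i$ gives derivations $\partial_i$ of $A_a$ with $\det(\partial_iq_j)\ne0$. Choose $0\ne g\in I_a$. The $g\partial_i$ preserve $I_a$. By Theorem 8.1 they are induced by invariant polynomial vector fields $X_i$ on $N_a$.

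Extend the $X_i$ and the $q_j$ to a tube at $a$, take a cutoff function $\chi$, and put
$$f=\chi\,\det(X_iq_j)_{1\le i,j\le\ell}.$$
Then $\hat f_a\ne0$. To prove $f\in\mathcal I(\mathcal U)$, it suffices to consider semisimple points $b\in S$. By (3) for $(L,N_a)$, we have $\dim A_b=\ell$. If $\ell=0$ there are no walls, and we are done.

Otherwise, each homogeneous term of $\hat f_b$ is a sum of multiples of determinants $\det(Y_ip_j)$, where $p_1,\dots,p_\ell\in A_b$ and the $Y_i$ are invariant polynomial vector fields on $N_b$. The image of a wall has dimension $\ell-1$, so the restrictions of the $p_j$ to it have linearly dependent differentials. The $Y_i$ are tangent to the wall. Hence these determinants vanish on it, and $\hat f_b\in\widehat I_b$. ∎

Now let $D$ preserve $\mathcal I(\mathcal U)$, and fix a semisimple point $a$. Put $\widehat A=\widehat A_a\otimes\mathbb C$ and $\ell=\dim\widehat A$. Let $J\subset\widehat A$ be the ideal generated by the $\hat f_a$ with $f\in\mathcal I(\mathcal U)$. It is stable under $D_a$, and it is nonzero by Lemma 8.3.

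Let $\mathfrak p\subset\widehat A$ be the kernel of restriction to a wall. It is a prime ideal containing $J$. The ring $\widehat A/\mathfrak p$ is the completion of a graded domain of dimension $\ell-1$, so $\mathfrak p$ has height one. It is thus minimal over $J$.

We apply Seidenberg's argument [Sei]. If $x\in\mathfrak p$, then $x^k\in J\widehat A_{\mathfrak p}$ for some $k\ge1$. Therefore $D_a^k(x^k)\in\mathfrak p\widehat A_{\mathfrak p}$. But
$$D_a^k(x^k)\equiv k!\,(D_ax)^k\pmod x,$$
so $D_ax\in\mathfrak p$.

As this holds for every wall, $D_a$ preserves $\widehat I_a$, and its homogeneous components preserve $I_a$. By Lemma 8.2 and Theorem 8.1, they are induced by polynomial vector fields. By Lemma 6.2, $D$ lifts formally at $a$. Theorem 2.2 completes the proof of Theorem 2.1. ∎

*Proof of Corollary 2.4.* Fix a semisimple point $a$. Let $I'_a\subset A_a$ be the ideal of the walls for the larger group $(H_{\mathbb C})^a$. The proof of Lemma 8.2 shows that $N_{a,\mathbb C}$ is orthogonal for this group too.

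We first show $I'_a=I_a$. By (C) and the projection $\natural$, the invariant polynomial vector fields of the two groups induce the same derivations. By Section 7 and Theorem 8.1, $I_a$ and $I'_a$ are preserved by the same derivations. Suppose that a height one prime $\mathfrak p$ contains one of these ideals and misses an element $g$ of the other. For every derivation $\delta$ of $A_a$, the derivation $g\delta$ preserves the second ideal, hence the first, hence its minimal prime $\mathfrak p$. So every derivation preserves $\mathfrak p$. This is impossible, because a normal variety is smooth at the generic point of a divisor. Thus $I'_a=I_a$.

By (3) and (C), $\widehat A_a$ is the completion of $A$ at the image of $a$, and $\widehat I_a=I\widehat A_a$. Lemma 6.1 and Proposition 5.1, applied to a row of generators of $I$, give $\mathcal I(\mathcal U)=I\,C^\infty(\mathcal U)^H$.

Let $D$ be liftable, so that $D_a$ maps $I$ into $I\widehat A_a$. The derivations of $A$ preserving $I$ form the kernel of the $A$-linear map that evaluates a derivation on generators of $I$, modulo $I$. Both $\operatorname{Hom}_A(\Omega^1_A,A)$ and this kernel commute with the flat extension $A\to\widehat A_a$. Hence $D_a|_A$ is an $\widehat A_a$-linear combination of the $D_{Z_j}$. Lemma 6.1 and Proposition 5.1 give $DP=\sum\varphi_jZ_jP$ with invariant $\varphi_j$. Lemma 6.3 then gives $D=\sum\varphi_jD_{Z_j}$. ∎

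*Proof of Corollary 2.5.* The derivation $(F^*)^{-1}\partial_tF^*$ preserves $\mathcal I(\mathcal U\times\mathbb R)$. So it is induced by an invariant vector field $X$, and $Xt=1$. For $f\in C^\infty(\mathcal U)^H$, the field $X$ annihilates $(F^*)^{-1}f$. Since invariants separate closed orbits, each trajectory $\gamma$ of $X$ lies over a curve $t\mapsto F(z,t)$.

We check that $X$ is complete, as in [KLS1], Section 3. Suppose that the maximal interval of $\gamma$ has a finite endpoint $T$, and let $b$ be a semisimple point over $F(z,T)$. For small $\varepsilon$, the points whose trajectory exists for times in $[-\varepsilon,\varepsilon]$ form an invariant open neighbourhood of $b$. It contains a completely invariant one, hence contains $\gamma(t)$ for $t$ near $T$. So $\gamma$ extends past $T$, a contradiction. The flow of $X$, started on $\mathcal U\times\{0\}$, is the required isotopy. ∎

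## 9. Remarks

**Remark 9.1.** Let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be a reductive symmetric pair, with $H$ connected and replaced by its image in $GL(\mathfrak q)$. Condition (C) holds by results of Kostant and Rallis (see [BK], proof of Lemma 6.1). The codimension one strata are the images of the root hyperplanes of a Cartan subspace, so $I=(\Phi)$. The derivations of $\mathbb R[\mathfrak q]^H$ preserving $(\Phi)$ are freely generated by the gradients $\nabla P_i$ of the basic invariants ([BK], Proposition 6.4, due to Solomon, Schwarz and Raïs).

Theorem 2.1 and Corollary 2.4 then say that $D$ lifts if and only if it preserves $\Phi\,C^\infty(\mathcal U)^H$, and that in this case $D$ is induced by a field $\sum\varphi_i\nabla P_i$. The $\varphi_i$ are unique because $\det(\nabla P_i\cdot P_j)$ is a nonzero polynomial. This is Theorem 2.1 of [BK].

**Remark 9.2.** By Theorem 2.2 and Lemma 6.2, other algebraic lifting theorems also have smooth counterparts. A complex module is *2-large* if the union of its closed free orbits has complement of codimension at least $2$, and the points with $k$-dimensional stabilizer have codimension at least $k+2$ for all $k\ge1$. For such a module, every derivation of the invariant polynomials lifts ([Sch2], Theorem 0.4).

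This property passes to slice modules (see [KLS1], Section 2) and, directly from the definition, to subgroups of finite index. So if $M=V$ and $V_{\mathbb C}$ is 2-large, *every* derivation of $C^\infty(\mathcal U)^H$ is liftable, whether or not $V$ is orthogonal.

**Example 9.3.** The metric cannot be dropped from Theorem 2.1. (Algebraic examples of this kind are known; see [KLS2].) Let $\mathbb R^*$ act on $\mathbb R^3$ by $t(x,y,z)=(t^{-1}x,ty,t^2z)$. Every smooth invariant satisfies $f(x,y,z)=f(1,u,v)$, where $u=xy$ and $v=x^2z$. So the algebra of invariants is $C^\infty(\mathbb R^2)$.

The nonzero closed complex orbits are free. Hence there are no walls, and the discriminant ideal is the whole algebra. The derivation $u\,\partial/\partial v$ is even tangent to all strata. It does not lift, since $2xzX_1+x^2X_3=xy$ has no smooth solution.

For such representations our criterion is Theorem 2.2. We do not know whether it can always be rephrased as the preservation of some other family of ideals.

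**Example 9.4.** Condition (C) cannot be dropped from Corollary 2.4. Let $\mathbb R^*$ act on $\mathbb R^4$ by
$$t(x,y,z,w)=(t^3x,\,t^{-3}y,\,tz,\,t^{-1}w).$$
This action preserves the form $xy+zw$. The point $a=(1,1,0,0)$ has trivial real stabilizer, while its complex stabilizer is the group of cube roots of unity.

Choose $\chi\in C_c^\infty((0,\infty))$ with $\chi(1)=1$. With real cube roots,
$$f=\chi(xy)\,y^{1/3}z,\qquad X=\chi(xy)\,x^{1/3}\,\partial/\partial z$$
are smooth and invariant, and $Xf(a)=1$. If $Z$ is an invariant polynomial vector field, then $Z(a)$ is fixed by the complex stabilizer. So it lies in the plane $z=w=0$, and $Zf(a)=0$. Thus $D_X$ is not a combination, with smooth invariant coefficients, of derivations induced by invariant polynomial vector fields. This is why the discriminant ideal is defined through the real stabilizers.

## References

[Bi] D. Birkes, *Orbits of linear algebraic groups*, Ann. of Math. 93 (1971), 459–475.

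[BK] A. Bouaziz, N. Kamoun, *Sur les champs de vecteurs invariants sur l'espace tangent d'un espace symétrique réductif*, J. Lie Theory 25 (2015), 307–326. We use the numbering of arXiv:1308.5108.

[HS] P. Heinzner, G. W. Schwarz, *Cartan decomposition of the moment map*, Math. Ann. 337 (2007), 197–232.

[HSS] P. Heinzner, G. W. Schwarz, H. Stötzel, *Stratifications with respect to actions of real reductive groups*, Compos. Math. 144 (2008), 163–185.

[Ka] M. Kankaanrinta, *Lifting smooth homotopies of orbit spaces of proper Lie group actions*, J. Lie Theory 15 (2005), 447–456.

[KLS1] F. Kutzschebauch, F. Lárusson, G. W. Schwarz, *Sufficient conditions for holomorphic linearisation*, arXiv:1503.00794.

[KLS2] F. Kutzschebauch, F. Lárusson, G. W. Schwarz, *Homotopy principles for equivariant isomorphisms*, arXiv:1503.00797.

[Lu1] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

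[Lu2] D. Luna, *Fonctions différentiables invariantes sous l'opération d'un groupe réductif*, Ann. Inst. Fourier 26 (1976), 33–49.

[Ma] B. Malgrange, *Ideals of differentiable functions*, Oxford University Press, 1966.

[MHV] M. de Melo, J. S. Herrera-Carmona, F. Valencia, *Stratified vector fields on orbit spaces*, arXiv:2605.03174.

[RS] R. W. Richardson, P. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. 42 (1990), 409–429.

[Sch1] G. W. Schwarz, *Lifting smooth homotopies of orbit spaces*, Publ. Math. IHÉS 51 (1980), 37–135.

[Sch2] G. W. Schwarz, *Lifting differential operators from orbit spaces*, Ann. Sci. École Norm. Sup. 28 (1995), 253–305.

[Sch3] G. W. Schwarz, *Lifting automorphisms of quotients of adjoint representations*, J. Lie Theory 24 (2014), 625–639; arXiv:1301.6300.

[See] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964), 625–626.

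[Sei] A. Seidenberg, *Differential ideals in rings of finitely generated type*, Amer. J. Math. 89 (1967), 22–42.

[To] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.
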